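# Exact coexistence of extended and localized states in non-Abelian quasiperiodic optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A constant SU(2) gauge potential preserves the self-duality of the Aubry-André-Harper chain, yet numerical studies indicate that it opens phases in which extended and localized states coexist. We prove that these phases exist. For every irrational flux and every gauge strength, the spectrum is entirely extended for modulation $\lambda\le1/4$, entirely critical at $\lambda=1$, and entirely localized for $\lambda\ge4$. For all irrational fluxes near $3/5$ and an interval of gauge strengths, coexistence phases border the self-dual point on both sides. Coexistence also occurs for an open dense set of fluxes, through destructive interference of two tunnelling paths. At suitable fluxes, an arbitrarily weak non-Abelian gauge produces extended states at a fixed distance inside the Abelian insulator.

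## I. Introduction

Synthetic gauge potentials couple the motion of ultracold atoms to their internal states. In a non-Abelian potential, each hop rotates the atomic pseudospin, and rotations along different directions do not commute. This changes the interference responsible for Anderson localization.

The standard quasiperiodic setting for localization is the Aubry-André-Harper (AAH) chain [1], realized with cold atoms in Ref. [2]. All its states localize together at the self-dual point. Kohmoto and Tobe [3] added a Rashba coupling, and Guan, Yu and Wang [4] studied the corresponding non-Abelian model (NA-AAH). Both found numerically a metal, two coexistence phases meeting at the self-dual point, and an insulator. Reference [4] also saw reentrant coexistence far from that point.

Avila's global theory [5] has since given exact mobility edges in scalar chains, and in spinful chains that reduce to scalar ones [6,7]. Han and Schlag [8] proved localization theorems for matrix-valued chains. They also obtained coexistence for two weakly coupled Harper chains, one deep in the metal and the other deep in the insulator. The NA-AAH model offers no such starting point, since both spin components feel the same modulation strength. To our knowledge, its coexistence phases have not been proved to exist for any parameters.

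Three questions therefore remain. Does coexistence survive in the infinite chain? Does it reach the self-dual point? How strong must the gauge potential be?

We answer them by comparing transfer matrices in real and dual space. Theorem 1 classifies the spectrum for all parameters. Theorem 2 establishes the two adjacent coexistence phases for an open set of fluxes. Theorem 3 gives coexistence for an open dense set of fluxes and shows that there is no minimal gauge strength. The last two theorems do not decide the golden-mean flux used in Ref. [4].

Section II recalls the Abelian model and the results we use. Section III contains the theorems and proofs, and Sec. IV discusses their scope.

## II. Short review of the Abelian model and of Lyapunov exponents

The Abelian operator is $\psi_{m-1}+\psi_{m+1}+2\lambda\cos(\theta+m\omega)\psi_m$, with $\lambda>0$ and $\omega=2\pi\Omega$. At a reduced rational flux $\Omega=p/N$ and quasimomentum $k$, put
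$$\Lambda=\lambda^N,\qquad X=2\cos Nk,\qquad Y=2\Lambda\cos N\theta .$$
The Bloch matrix $H_0(k,\theta)$ has characteristic polynomial $\Delta(E)-X-Y$ [9]. For odd $N$ all gaps are open [10], so $\Delta'\ne0$ wherever $|\Delta|\le2+2\Lambda$.

For an analytic periodic matrix $T(\theta)$, let $T_n(\theta)=T(\theta+(n-1)\omega)\cdots T(\theta)$. Write $L_1\ge L_2\ge\cdots$ for its phase-averaged Lyapunov exponents, and $L_j(t)$ for those of $T(\theta+it)$. We call $T$ *$j$-dominated* if it has a continuous invariant splitting whose $j$-dimensional part grows uniformly faster than the complement. Angular averages are denoted by $\langle\cdot\rangle$.

We use four facts. The first two are theorems of Avila, Jitomirskaya and Sadel [11], and the others are standard.

- **(T1)** Each $L_j$ is jointly continuous in $(\Omega,T)$ at irrational $\Omega$, including along rational approximants.
- **(T2)** If $\Omega$ is irrational and $L_j>L_{j+1}$, then $T$ is $j$-dominated exactly when $(L_1+\dots+L_j)(t)$ is affine near $t=0$.
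- **(T3)** $L_1$ is upper semicontinuous everywhere. The 1-dominated pairs $(\Omega,T)$ form an open set, on which $L_1$ is continuous, and pluriharmonic in holomorphic parameters. At flux $p/N$, $NL_j=\langle\log|z_j|\rangle$, where $z_j(\theta)$ are the eigenvalues of $T_N(\theta)$ in order of decreasing modulus. If $|z_1|>|z_2|$ for all $\theta$, then $T$ is 1-dominated.
- **(T4)** Under strong convergence of self-adjoint operators, every spectral point of the limit is a limit of spectral points.

## III. Localization and coexistence in the NA-AAH lattice

### A. Hamiltonian, self-duality and a quadratic Chambers relation

Up to an overall sign, the Hamiltonian of Ref. [4] acts on $\ell^2(\mathbb Z,\mathbb C^2)$ by
$$(H_\theta\Psi)_m=U\Psi_{m-1}+U^{-1}\Psi_{m+1}+\lambda V(\theta+m\omega)\Psi_m ,$$
$$U=e^{iq\sigma_y},\qquad W=e^{iq\sigma_x},\qquad V(\theta)=e^{i\theta}W+e^{-i\theta}W^{-1}.$$
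For irrational $\Omega$, its spectrum $\Sigma$ does not depend on $\theta$. The transfer matrix is real:
$$T(\theta)=\begin{pmatrix}U(E-\lambda V(\theta))&-U^2\\1&0\end{pmatrix}.$$

Let $(S\psi)_m=\psi_{m-1}$ and $(M\psi)_m=e^{im\omega}\psi_m$. At flux $p/N$, with $m\in\mathbb Z_N$, the Bloch matrix is
$$H(k,\theta)=e^{ik}S\otimes U+\lambda e^{i\theta}M\otimes W+\text{h.c.}$$
A Fourier transform and a spin rotation implement $(S,M,U,W)\to(M,S^{-1},W,U^{-1})$. They map $H_\lambda(k,\theta)$ to $\lambda H_{1/\lambda}(-\theta,k)$. At irrational flux the same duality identifies the spectra and the densities of states.

A star will denote a quantity evaluated at the dual parameters $(E/\lambda,q,1/\lambda)$.

**Lemma 1.** *Let $\cos\phi=\cos^2q$ and $\gamma=2\cos N\phi$. There are real polynomials $A,B,P$ in $E$ such that*
$$F:=\det(E-H(k,\theta))=X^2+\gamma XY+Y^2-AX-BY+P. \tag{1}$$
*They satisfy $A^*=B/\Lambda$ and $P^*=P/\Lambda^2$. The eigenvalues of $T_N(\theta)$ are $z_1^{\pm1},z_2^{\pm1}$, where $X_j=z_j+z_j^{-1}$ are the roots of $F$ in $X$. In particular, $\operatorname{tr}T_N=A-\gamma Y$.*

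*Proof.* Conjugation by $M$ and $S$ shows that $F$ has period $2\pi/N$ in each variable. Transposition makes it even in $k$, and duality makes it even in $\theta$. Its total trigonometric degree is at most $2N$, so it is quadratic in $(X,Y)$.

The quadratic coefficients are those of $\det(xS\otimes U+yM\otimes W)$. Now $\det(x+yS^{-1}M)=x^N+y^N$, and $U^{-1}W$ has eigenvalues $e^{\pm i\phi}$. The determinant therefore equals $x^{2N}+\gamma x^Ny^N+y^{2N}$.

Duality gives the starred relations. Finally, Floquet theory gives $F=z^{-2}\det(z-T_N)$ with $z=e^{-iNk}$. ∎

### B. Localization properties for all parameters

The exponents of $T$ are $\pm L_1,\pm L_2$. We call $E\in\Sigma$ *localized* if $L_2>0$, *extended* if $L_2^*>0$, and *critical* if both vanish, as in Ref. [12]. *Coexistence* means that $\Sigma$ contains both localized and extended energies. Define
$$D=2\log\lambda+L_1^*-L_1 .$$

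**Theorem 1.** *Let $\Omega$ be irrational and $q$ arbitrary.*

*(a) For every real $E$, $L_2-L_2^*=D$.*

*(b) $E\in\Sigma$ if and only if $L_2L_2^*=0$. Hence a spectral point is localized, critical or extended according as $D>0$, $D=0$ or $D<0$.*

*(c) At $\lambda=1$ the whole spectrum is critical.*

*(d) The whole spectrum is localized for $\lambda\ge4$ and extended for $\lambda\le1/4$.*

*Proof.* Take rational approximants to $\Omega$. By Lemma 1, for complex $\theta$ and up to absolute constant factors,
$$|z_1z_2|\asymp\max\{1,|A-\gamma Y|,|Y^2-BY+P|\},$$
$$|z_1|\asymp\max\{1,|A-\gamma Y|,|Y^2-BY+P|^{1/2}\}.$$
For a trigonometric polynomial of bounded degree, both the maximum modulus and the geometric mean are comparable to the largest coefficient.

Pass to a subsequence on which $N^{-1}$ times the logarithms of
$$|A|,\qquad \Lambda|B|,\qquad \max\{1,\Lambda^2,|A|,\Lambda|B|,|P|\}$$
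converge to $a$, $b$ and $g$, allowing $a,b=-\infty$. Averaging over $\operatorname{Re}\theta$ and using (T1) gives
$$(L_1+L_2)(t)=\max\{g,\ b+|t|,\ 2\log\lambda+2|t|\},$$
$$L_1(t)=\max\{a,\ \tfrac12(L_1+L_2)(t)\}. \tag{2}$$
Lemma 1 gives $g^*=g-2\log\lambda$, which is (a). It also gives $a^*=b-2\log\lambda$, so $L_2^*=\min\{g-b,\ g/2-\log\lambda\}$. Consequently
$$(L_1+L_2)(t)=g+(|t|-L_1^*)_++(|t|-L_2^*)_+ . \tag{3}$$

Suppose $L_2,L_2^*>0$. Then (3) and (T2) show that $T$ is 2-dominated. By unique ergodicity it is uniformly hyperbolic, so $E\notin\Sigma$. Conversely, outside $\Sigma$ the Green functions of both chains decay exponentially, so $L_2,L_2^*>0$. This proves (b). Part (c) follows because $D=0$ at $\lambda=1$.

For (d), use $\|T\|^2\le\|E-\lambda V\|^2+2$ and
$$\|E-\lambda V\|=|E-2\lambda\cos q\cos\theta|+2\lambda|\sin q\sin\theta| .$$
The mean square of this expression is even and convex in $E$. On $\Sigma$ we have $|E|\le K:=2+2\lambda$. For $\lambda\ge4$, Jensen's inequality gives
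$$e^{2L_1}\le K^2+2\lambda^2+\tfrac8\pi K\lambda+2<15\lambda^2 .$$
Thus $D>\log(\lambda/\sqrt{15})>0$. Duality covers $\lambda\le1/4$. ∎

Localized energies carry no absolutely continuous spectrum [13]. The next statement relates the classification more closely to spectral types.

**Proposition.** *Let $\Omega$ be Diophantine. For almost every $\theta$:*

*(i) on the localized energies with $L_1^*>0$, the spectrum is pure point, with exponentially decaying eigenfunctions;*

*(ii) on the extended energies with $L_1>0$, it is purely absolutely continuous.*

*For $\lambda>1$, case (ii) includes every extended energy.*

*Proof.* We use Theorem 1.4 and Remark 1.5 of Ref. [8]. They concern block Jacobi operators with constant invertible hopping $U$ and analytic Hermitian potential $V$. An orthogonal matrix must conjugate $U$ to $U^T$ and $V(\theta)$ to $V(-\theta)^T$. For Diophantine frequency and almost every phase, localization then holds on the spectral points where no exponent vanishes and the sum of the positive exponents has right slope one at $t=0$. Here $\sigma_z$ provides the symmetry and (3) gives the slope. This proves (i).

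For (ii), apply (i) to the dual chain. With respect to the density of states, almost every energy in question is a dual eigenvalue at a phase $k$ with $2k\notin\omega\mathbb Z+2\pi\mathbb Z$. Fourier transformation gives, for every $\theta$, a solution $\Psi_m=e^{-ikm}f(\theta+m\omega)$ with $f\not\equiv0$ analytic.

The solutions $\Psi$ and $\overline\Psi$ are independent. Otherwise, by minimality, their ratio would be a continuous eigenfunction of the rotation with eigenvalue $e^{\pm2ik}$.

Since $L_1>0=L_2$, Eq. (2) shows that $L_1(t)=(L_1+L_2+L_3)(t)$ is constant near zero. So $T$ is 1- and 3-dominated. Two further solutions therefore complete a basis, one decaying at $+\infty$ and one at $-\infty$. It follows that $(H_\theta-E)\Phi=\varphi$ has a bounded solution for every finitely supported $\varphi$.

Multiply $\Phi$ by $\chi_m=(1-|m|/\ell)_+$. Then
$$\|\chi\Phi\|=O(\ell^{1/2}),\qquad \|(H_\theta-E)\chi\Phi-\varphi\|=O(\ell^{-1/2}).$$
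The spectral measure of $\varphi$ thus gives mass $O(1/\ell)$ to $(E-1/\ell,E+1/\ell)$. Its singular part gives no weight to such energies. The remaining energies have zero density of states, hence zero spectral measure for almost every $\theta$.

Finally, $D<0$ implies $L_1>2\log\lambda$. ∎

### C. Coexistence phases adjacent to the self-dual point

**Theorem 2.** *Let $q_0=\frac12\arccos\frac1{20}$. There is $\epsilon>0$ such that coexistence holds whenever $\Omega$ is irrational and*
$$|\Omega-3/5|<\epsilon,\qquad |q-q_0|<\epsilon,\qquad 0<|\lambda-1|<\epsilon .$$
*If $\Omega$ is also Diophantine, then for almost every $\theta$ the operator has both absolutely continuous spectrum and exponentially localized eigenstates.*

Since $D$ vanishes at $\lambda=1$, we look for two spectral points where $\partial_\lambda D$ has opposite signs.

**Lemma 2.** *At rational flux and $\lambda=1$, suppose that $|A(E)|>8$ and that $F$ vanishes at $(X,Y)=(2,-2)$. Then $T$ is 1-dominated, $L_1>0$, and*
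$$N\partial_\lambda D=\frac{|A|}{\sqrt{A^2-(4-2\gamma)^2}}\left(N-\frac{\partial_\lambda(A-B)}A\right). \tag{4}$$

*Proof.* Here $A=B$. On the square $|X|,|Y|\le2$, both $F_X$ and $F_Y$ have the sign of $-A$. The zero set in the square is therefore a decreasing graph joining $(2,-2)$ to $(-2,2)$. For each $\theta$, one root $X$ lies in $[-2,2]$ and the other has modulus at least $|A|-6>2$. This gives domination and $L_1>0$.

Apply Jensen's formula to the double average of $\log|F|$, first in $k$ and then instead in $\theta$. This shows that $D=L_2-L_2^*$ at rational flux too.

For $\lambda$ near 1, the graph meets $Y=-2\Lambda$ at $X=2+\delta$ with slope $dX/dY=-m$. To leading order, $\delta=-F(2,-2\Lambda)/F_X$ and $m=F_Y/F_X$. If $\delta>0$, this corner contributes
$$\frac1{2\pi}\int\sqrt{(\delta-mx^2)_+}\,dx=\frac{\delta}{4\sqrt m}$$
to $NL_2$, up to $o(\delta)$. If $\delta<0$, the same calculation gives a contribution $|\delta|/(4\sqrt m)$ to $NL_2^*$. Adding the opposite corner,
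$$ND=\operatorname{sgn}A\,\frac{F(2,-2\Lambda)-F(-2,2\Lambda)}{4\sqrt{F_XF_Y}}+o(\lambda-1).$$
The numerator is $4(\Lambda B-A)$. At $\lambda=1$, both corners have $F_XF_Y=A^2-(4-2\gamma)^2$. ∎

*Proof of Theorem 2.* Take $\omega=6\pi/5$. The trace of $T_5$ is a sum over coverings of the five-cycle by monomers $U(E-\lambda V)$ and dimers $-U^2$. Averaging over $\theta$ keeps the terms with equally many $W$ and $W^{-1}$. With $K_\pm=UW^{\pm1}$ and $C=\cos2q$, this gives
$$\begin{aligned}\frac{A}{2E\cos q}={}&\tau_0(E^4-5E^2+5)+10\lambda^2\big[\tau_1(E^2-2)\cos\omega+\tau_2(E^2-1)\cos2\omega\big]\\&+10\lambda^4\big[\tau_3\cos4\omega+\tau_4\cos2\omega+\tau_5\big].\end{aligned}$$
Each $\tau_i$ is a trace divided by $2\cos q$:

| | Matrix | Value |
|---|---|---|
| $\tau_0$ | $U^5$ | $4C^2-2C-1$ |
| $\tau_1$ | $U^3K_+K_-$ | $2C^3-1$ |
| $\tau_2$ | $U^2K_+UK_-$ | $C(2C^2+C-2)$ |
| $\tau_3$ | $UK_+^2K_-^2$ | $(C^2+C-1)^2$ |
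| $\tau_4$ | $U(K_+K_-)^2$ | $C^4+C^2-1$ |
| $\tau_5$ | $UK_+K_-^2K_+$ | $C^4+C^3-C$ |

The values follow from the Pauli algebra, using $K_\pm^2=(1+C)K_\pm-1$ and $\operatorname{tr}K_+K_-=1+C^2$. All decimals below are rounded values of the displayed formulas.

Put $C=1/20$ and use $B(E,\lambda)=\lambda^5A(E/\lambda,1/\lambda)$. At $\lambda=1$,
$$f_0:=\frac A{2E\cos q}=-1.09E^4+13.2376E^2-32.1699,$$
$$f_1:=\frac{\partial_\lambda(A-B)}{2E\cos q}=4.6753E^2-21.5765 .$$

The zeros of $F(2,-2)$ are the eigenvalues of $H(0,\pi)$. Restrict this matrix to the invariant sector $\psi_{-m}=\pm\sigma_z\psi_m$ and eliminate $\psi_0$ and $\psi_2$. The eigenvalue equation becomes $\mathcal M_\pm\psi_1=0$, where
$$\mathcal M_\pm=E+V(\omega)-\frac{1\pm U^2\sigma_z}{E+2\cos q}-U^{-1}\big(E+V(2\omega)\mp U^{-1}\sigma_z\big)^{-1}U .$$
These $2\times2$ matrices have no poles for $E>2$. Substitution gives:

| Sector | Interval of $E$ | $\det\mathcal M_\pm$ at the endpoints | Bounds on $f_0$ | Bounds on $f_1$ |
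|---|---|---|---|---|
| $+$ | $[2.87,2.88]$ | $-0.010,\ +0.018$ | $[2.6,3.0]$ | $[16.9,17.3]$ |
| $-$ | $[2.4,2.5]$ | $-0.102,\ +0.056$ | $[7.9,8.1]$ | $[5.3,7.7]$ |

Each interval contains an eigenvalue $E_\pm$, and $A>10$ at both. Moreover $f_1/f_0>5$ at $E_+$ and $f_1/f_0<1$ at $E_-$. By (4), $\partial_\lambda D<0$ at $E_+$ and $\partial_\lambda D>0$ at $E_-$.

By (T3), both $T$ and $T^*$ remain dominated for nearby $(\Omega,q)$ and nearby complex $(E,\lambda)$. There $D$ is continuous in all variables and pluriharmonic in $(E,\lambda)$. Hence $\partial_\lambda D$ is continuous and keeps its sign on fixed neighbourhoods of the two points. By (T4), both neighbourhoods contain spectrum when $\epsilon$ is small.

Since $D=0$ at $\lambda=1$, the spectrum near $E_+$ is extended for $\lambda>1$, while that near $E_-$ is localized. For $\lambda<1$ the roles are exchanged. Both $L_1$ and $L_1^*$ are positive throughout, so the Proposition applies. ∎

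### D. Coexistence driven by an arbitrarily weak gauge

**Theorem 3.** *Let $p/N$ be reduced, with $N\ge3$ odd, and let $1<\lambda_0^N\le2$. Put*
$$\kappa=\frac2{\pi N}\operatorname{arsinh}\lambda_0^{N/2}-\log\lambda_0>0 .$$
*For every small $\eta>0$ there is a nonempty open set of $(\Omega,q,\lambda)$, with $q>0$ and within distance $\eta$ of $(p/N,0,\lambda_0)$, with the following property. For irrational $\Omega$, the spectrum contains an extended energy with $L_2^*>\kappa-\eta$ and a localized energy with $L_2>\log\lambda_0-\eta$.*

*In particular, coexistence occurs on both sides of $\lambda=1$ for every irrational flux in an open dense set.*

Positivity of $\kappa$ holds because $\frac2\pi\operatorname{arsinh}\sqrt\Lambda-\log\Lambda$ is decreasing and is positive at $\Lambda=2$.

The proof finds a nearby rational flux at which $B=P=0$ while $A$ is exponentially large. We first show that $A$ is a sum of two conjugate tunnelling amplitudes.

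At flux $p/N$, write $x=N\theta\in[-\pi,\pi]$. We impose the following condition on the roots of (1).

**(Z)** There is $x_0\in(0,\pi)$ such that the roots are real with $X_1>\max\{2,|X_2|\}$ for $|x|<x_0$, satisfy $X_1=X_2>2$ at $|x|=x_0$, and are nonreal for $|x|>x_0$.

Choose $\operatorname{Im}z_1\ge0$ and set $\mathcal L+i\rho=\langle\log z_1\rangle$. Fix $j$ with $0<j<N$ and $pj\equiv-1\pmod N$. Define fluxes $p_n/N_n\to p/N$ by
$$N_n=nN+j,\qquad Np_n-pN_n=1 .$$
A subscript $n$ on $A,B,P,\gamma,\Lambda$ refers to this flux.

**Lemma 3.** *Suppose (Z) holds on a set $\mathcal K$ of parameters $(E,q,\lambda)$ homeomorphic to a closed ball. For large $n$, $A_n=\operatorname{Re}\zeta_n$, where $\zeta_n$ is continuous and nonzero on $\mathcal K$. For suitable real constants $\vartheta_n$,*
$$n^{-1}\log\zeta_n-i\vartheta_n\longrightarrow\mathcal L+i\rho\quad\text{uniformly on }\mathcal K .$$

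*Proof.* Start at a phase $\theta=-\pi/N+O(1/n)$ with $\cos N_n\theta=0$. Then $A_n=\operatorname{tr}\Pi$, where $\Pi$ is the transfer matrix over $N_n$ sites.

Let $\mathcal T(x)=T_N(x/N)$ and $J=T_j(\pi/N)$, both at flux $p/N$. The product $\Pi$ consists of $n$ factors $\mathcal T(x)+o(1)$, with $x$ moving from $-\pi$ to $\pi$ in equal steps, followed by $J+o(1)$. The choice of $j$ gives $J\mathcal T(\pi)=\mathcal T(-\pi)J$.

Let $\Xi$ be the spectral projection of $\mathcal T(-\pi)$ for $z_1$, and define
$$\zeta_n=\operatorname{tr}\Pi+2i\operatorname{Im}\operatorname{tr}(\Xi\Pi).$$

We need three estimates for the part of the product lying over an interval $I$. To obtain them, group the factors into blocks of length $\ell$, each equal to $\mathcal T(x)^\ell+o(1)$. Let $n\to\infty$ and then $\ell\to\infty$. The estimates are uniform in the parameters and also hold for transposed products. Write $[f]_I=\frac1{2\pi}\int_I f\,dx$.

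1. The norm is at most $\exp(n[\log|z_1|]_I+o(n))$. The norm of the second exterior power is at most $\exp(n[\log|z_1z_2|]_I+o(n))$. Both follow from the spectral radius formula.
2. Suppose $|z_d|>|z_{d+1}|$ on $I$. A vector starting at angle $o(1)$ from the spectral subspace of $z_1,\dots,z_d$ stays at angle $o(1)$, because each block preserves a narrow cone around that subspace. It grows by at least $\exp(n[\log|z_d|]_I-o(n))$.
3. If $d=2$ and $z_1,z_2$ are positive or nonreal, the projection of this vector onto the spectral plane turns through $n[\arg z_1]_I+o(n)$. Indeed, each step turns it by an angle in $(-\pi,\pi)$ that is continuous in the parameters. In $\ell$ steps it turns by $\ell\arg z_1+O(1)$, since $\arg z_1$ is the rotation number of the planar map. The plane is oriented so that this rotation is positive.

Work near one point of $\mathcal K$. Choose $x_1<x_0$ so close to $x_0$ that $z_2>1$ for $x_1\le|x|\le x_0$ and
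$$\int_{|x|>x_1}\log|z_1/z_2|\,dx<\int_{|x|<x_1}\log|z_1/z_2|\,dx. \tag{5}$$
The left side can be made arbitrarily small. Cut the product at $\pm x_1$, so that $\Pi=(J+o(1))\Pi_3\Pi_2\Pi_1$.

By estimates 1 and 2, $\Pi_2$ equals its leading singular component $\sigma\mathbf a\mathbf b^T$, with relative error at most $\exp(-n[\log|z_1/z_2|]_{[-x_1,x_1]}+o(n))$. They also show that the unit vectors $\mathbf a$ and $\mathbf b$ are within $o(1)$ of the leading eigenlines of $\mathcal T(x_1)$ and $\mathcal T(-x_1)^T$. Locally we may choose both vectors continuously.

Put $\mathbf y=\Pi_3\mathbf a$ and $\mathbf w=\Pi_1^T\mathbf b$. Estimates 1 and 2, now with $d=2$, together with (5), give
$$\Pi=\sigma\big(J\mathbf y\mathbf w^T+o(|\mathbf y||\mathbf w|)\big).$$
Let $\mathbf e$ be an eigenvector of $\mathcal T(\pi)$ for $z_1$. The spectral projection of $\mathbf y$ is $c_1\mathbf e+\overline{c_1\mathbf e}$, with $|c_1|\asymp|\mathbf y|$. Likewise $c_2=\mathbf w^TJ\mathbf e$ satisfies $|c_2|\asymp|\mathbf w|$. Hence
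$$\zeta_n=2\sigma c_1c_2(1+o(1)).$$

By estimate 3, a continuous argument of this quantity is $n\rho+o(n)$, up to a constant. By estimates 1 and 2, $n^{-1}\log|\zeta_n|$ differs from $\mathcal L$ by at most the left side of (5) plus $o(1)$. Finitely many such neighbourhoods cover the connected set $\mathcal K$, which completes the proof. ∎

*Proof of Theorem 3.* Put $Q=Nq$ and keep $\lambda$ close to $\lambda_0$.

**Step 1: expansion at a band edge.** At $q=0$,
$$\partial_qH=\partial_kH_0\otimes\sigma_y+\partial_\theta H_0\otimes\sigma_x .$$
Each Abelian band $\mathcal E(k,\theta)$ therefore splits, uniformly in $(k,\theta)$, into
$$\mathcal E\pm q|\nabla\mathcal E|+O(q^2). \tag{6}$$
Conjugation by $\sigma_z$ shows that $F$ is even in $q$, so $F=(\Delta-X-Y)^2+Q^2G+O(Q^4)$. Since $\Delta'\nabla\mathcal E=\nabla(X+Y)$, Eq. (6) determines $G$ on the surface $\Delta=X+Y$. Thus, for some polynomial $G_1$,
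$$G=X^2+Y^2-4-4\Lambda^2+2(\Delta-X-Y)G_1 .$$

Let $E_0$ be a root of $\Delta=2+2\Lambda$. Introduce
$$u=X-2,\qquad v=Y-2\Lambda,\qquad \xi=\frac{\Delta(E)-2-2\Lambda}{Q^2}+G_1\big|_{u=v=0,\,E=E_0}.$$
For $E$ near $E_0$ with $\xi$ bounded, $F=u^2+\gamma uv+v^2+\alpha_1u+\alpha_2v+\alpha_0$, where
$$\begin{aligned}\gamma&=2-2Q^2+O(Q^4),&\alpha_1&=Q^2(4-2\xi)+O(Q^4),\\ \alpha_0&=Q^4(\xi^2-\beta)+O(Q^6),&\alpha_2&=Q^2(4\Lambda-2\xi)+O(Q^4).\end{aligned} \tag{7}$$
The constant $\beta$ depends on the chosen root and continuously on $\lambda$.

**Step 2: some root has $\beta>0$.** Let $(R\psi)_m=\psi_{-m}$. The matrix $H(0,0)$ commutes with $\mathcal P=R\otimes\sigma_z$. Each Abelian eigenvector has definite parity, so its two spin states continue to eigenvalues $E_i^\pm$ in opposite sectors of $\mathcal P$.

Put $\chi=(N+1)\omega/2$. For $a,b=\pm1$ we have $\operatorname{tr}(RM^bS^a)=e^{iab\chi}$ and $\operatorname{tr}(RS^aM^b)=e^{-iab\chi}$. Therefore
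$$\begin{aligned}\sum_i\big[(E_i^+)^2-(E_i^-)^2\big]&=\operatorname{tr}\mathcal PH(0,0)^2\\&=-2i\lambda\sin^2q\,\operatorname{tr}\big(R[M-M^{-1},S-S^{-1}]\big)\\&=16\lambda\sin^2q\,\sin\chi .\end{aligned}$$
Since $2\chi\equiv\omega\not\equiv0\pmod{2\pi}$, at least one pair splits at order $q^2$. By (6) its members have bounded $\xi$, and they solve $\alpha_0=0$. Hence $\beta>0$ for this root.

Fix this root. From now on let $|\xi|\le\xi_0$, where $0<\xi_0<\min\{\sqrt\beta,\beta/4\}$.

**Step 3: both chains satisfy (Z).** In the direct problem $v\in[-4\Lambda,0]$, and in the dual problem $u\in[-4,0]$. The respective roots are
$$u_\pm=-\tfrac12(\gamma v+\alpha_1)\pm Q\sqrt{d_1(v)},\qquad v_\pm=-\tfrac12(\gamma u+\alpha_2)\pm Q\sqrt{d_2(u)} .$$
By (7), with relative error $O(Q^2)$ in each coefficient,
$$d_1=-2v^2-4(\Lambda-1)v+Q^2(4-4\xi+\beta),$$
$$d_2=-2u^2+4(\Lambda-1)u+Q^2(4\Lambda^2-4\Lambda\xi+\beta).$$
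Both are concave and positive at zero. Each has exactly one negative zero, which lies inside the relevant interval. The double roots there are
$$u_\pm=2(\Lambda-1)+O(Q^2),\qquad v_\pm=Q^2\,\frac{4\Lambda(2-\Lambda)+\beta-4\xi}{4(\Lambda-1)}+O(Q^4).$$
Both are positive for small $Q$.

At the endpoint zero, $u_+$ and $v_+$ are positive because $\alpha_0<0$. By concavity they are positive on the whole interval where they are real. The smaller roots are at least $-O(Q)$. This proves (Z) for both chains.

Now $\log z_1=2\operatorname{arsinh}(\sqrt{u_+}/2)$ and $v=-2\Lambda(1-\cos x)$. As $Q\to0$, uniformly in $\xi$ and $\lambda$,
$$\mathcal L\to\big\langle2\operatorname{arsinh}(\sqrt\Lambda\,|\sin\tfrac x2|)\big\rangle\ge\tfrac4\pi\operatorname{arsinh}\sqrt\Lambda>2\log\Lambda, \tag{8}$$
$$\frac\rho Q\to r(\Lambda),\qquad\frac{\rho^*}Q\to r(1/\Lambda),\qquad r(\Lambda)=\left\langle\sqrt{\frac{2(1-\Lambda\cos x)_+}{2+\Lambda(1-\cos x)}}\right\rangle . \tag{9}$$
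The first inequality in (8) uses concavity of $\operatorname{arsinh}$. Dominated convergence applies in (9): in the nonreal zone, $\operatorname{Re}u_+\gtrsim|v|$ and $\operatorname{Im}u_+=O(Q\sqrt{|v|})$, so $\arg z_1=O(Q)$. The same bounds hold for the dual chain.

Where the fraction in (9) is positive, its $\Lambda$-derivative is
$$-\frac{2(1+\cos x)}{(2+\Lambda(1-\cos x))^2}.$$
Thus $r$ is positive and strictly decreasing.

**Step 4: a continuous choice of spectral point.** Let $\mathcal N$ be the normalized integrated density of states at flux $p/N$. Set $(Nk,N\theta)=Q(y_1,y_2)$. By (7), the two bands near $E_0$ converge, in the variable $\xi$, to
$$\xi_\pm=-y_1^2-\Lambda y_2^2\pm\sqrt{4y_1^2+4\Lambda^2y_2^2+\beta}.$$
We have $\xi_-<-\xi_0$. By (6), both bands lie below $-\xi_0$ outside a bounded set of $y$, uniformly in small $Q$. Hence
$$\mathcal N=\mathcal N_0\pm Q^2\big(\mathcal S(\xi,\lambda)+o(1)\big),$$
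with a fixed sign and a constant $\mathcal N_0$. Here $\mathcal S$ is proportional to the area of $\{\xi_+>\xi\}$, so it is continuous and strictly decreasing in $\xi$.

Write $Q=\epsilon s$. Choose a rectangle $\mathcal R$ around $(s,\lambda)=(1,\lambda_0)$ so small that
$$\max_{\mathcal R}s^2\mathcal S(\xi_0,\lambda)<\min_{\mathcal R}s^2\mathcal S(-\xi_0,\lambda).$$
For small $\epsilon$, one number $\nu$ lies strictly between the values of $\mathcal N$ at $\xi=\pm\xi_0$ throughout $\mathcal R$.

At flux $p_n/N_n$, let $E_n(s,\lambda)$ be the $\lfloor2N_n\nu\rfloor$-th eigenvalue of a Bloch matrix with $X=Y=0$. It is continuous on $\mathcal R$, and $P_n(E_n)=0$.

The normalized moments of this matrix, of order below $N_n$, are finite sums over closed walks in $\mathbb Z^2$ with weights continuous in the flux. They converge uniformly to the moments of $\mathcal N$. For large $n$, $E_n$ therefore lies in the window $|\xi|\le\xi_0$ throughout $\mathcal R$.

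**Step 5: cancelling one amplitude.** Apply Lemma 3 to both chains and evaluate at $E_n$. Take $\epsilon$ small and then $n$ large. By (9), the map
$$(s,\lambda)\mapsto\frac1{n\epsilon}(\arg\zeta_n,\arg\zeta_n^*)$$
is, up to a translation, uniformly as close as we wish to $(s\,r(\Lambda),\,s\,r(1/\Lambda))$.

The latter map is continuous and injective, because $r$ is positive and strictly decreasing. By degree theory, the image of the former contains a disc whose radius is independent of $n$. For large $n$ there is consequently a point of $\mathcal R$ where $\arg\zeta_n\in\pi\mathbb Z$ and $\arg\zeta_n^*\in\frac\pi2+\pi\mathbb Z$. At this point, by (8),
$$B_n=P_n=0,\qquad |A_n|=e^{n\mathcal L+o(n)}\gg\Lambda_n^2 .$$

**Step 6: irrational flux.** Equation (1) now reads $F=X^2+\gamma_nXY+Y^2-A_nX$. For $|Y|\le2\Lambda_n$, one root $X$ is asymptotic to $A_n$ and the other tends to zero. So $T$ is 1-dominated, with $N_nL_1=\log|A_n|+o(1)$.

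For $|X|\le2$, both roots $Y$ are $O(\sqrt{|A_n|})$. This gives $N_nL_1^*\le\frac12\log|A_n|-\log\Lambda_n+O(1)$. Hence
$$-D\ge\frac{\mathcal L}{2N}-\log\lambda-o(1)>\kappa-\eta,$$
provided $\mathcal R$ and $\epsilon$ were chosen small enough.

Fix such an $n$. By (T3), $-D$ is lower semicontinuous at this point, so the strict inequality persists for nearby $(\Omega,E,q,\lambda)$. By (T4) and Theorem 1, all nearby operators with irrational flux have an extended energy with $L_2^*>\kappa-\eta$.

It remains to find a localized energy. At $(p/N,0,\lambda_0)$, take a zero $E'$ of $\Delta$, which lies in the spectrum. Integrating $\log|X+Y|$ first over $\theta$ gives $L_1(E')=\log\lambda_0$. By upper semicontinuity,
$$D\ge2\log\lambda-L_1>\log\lambda_0-\eta$$
on a fixed neighbourhood of this point, and (T4) supplies spectrum there. Choosing $\mathcal R$ and $\epsilon$ small and $n$ large places our parameters in that neighbourhood.

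Rationals with odd denominator are dense, and duality transfers coexistence from $\lambda$ to $1/\lambda$. This gives the last assertion. ∎

At a fixed irrational flux, the coexistence window closes as $q\to0$. Indeed, $L_2=L_1\ge\log\lambda$ at $q=0$, and (T1), compactness and Theorem 1(d) apply. The closing can, however, be arbitrarily slow.

**Corollary.** *Let $f(q)\to0$ as $q\to0^+$. For a dense $G_\delta$ set of fluxes, there are coexistence points $(q_m,\lambda_m)\to(0,1)$ with $\lambda_m-1>f(q_m)$.*

*Proof.* Fix $m$. Apply Theorem 3 to every $p/N$ with $N$ odd and large, taking $\lambda_0=2^{1/N}$. Choose $\eta$ so small that $q<1/m$ and $f(q)<\lambda-1<1/m$ on the resulting parameter set. The fluxes obtained form an open dense set. Intersect these sets over $m$ and remove the rationals. ∎

## IV. Discussion and conclusion

Several ingredients have precedents. The sum rule in Theorem 1(a) is of Aubry-André type [1,14]. Equation (3) is a matrix counterpart of the multiplicative Jensen formula [15]. Traces weighted by a reflection were used for the Abelian bandwidth in Ref. [16]. Fedotov and Klopp [17] showed that competing tunnelling amplitudes determine the spectral type of scalar adiabatic operators. Cancellation between two complex tunnelling paths is known from work of Wilkinson and of Garg [18]. The new point in Theorem 3 is that the gauge potential produces such cancellations in real and dual space at different parameters, and that this reverses the localization of a band.

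We have proved the pure phases and the critical self-dual line of the NA-AAH model for all irrational fluxes and gauge strengths. The adjacent coexistence phases proposed in Refs. [3,4] occur for an open set of parameters, with both absolutely continuous and point spectrum at Diophantine flux. Beyond that picture, coexistence occurs for an open dense set of fluxes and needs no minimal gauge strength. For example, suitable fluxes near $1/3$ support extended states at $\lambda$ close to $2^{1/3}$ with arbitrarily small $q$.

The neighbourhoods in Theorems 2 and 3 are not quantified. Coexistence at the golden mean, or at Lebesgue-almost every flux, therefore remains open. So do the sharp replacement for the bound $4$ in Theorem 1 and the spectral type on the critical line.
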